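\documentclass[9pt,article,twocolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ef}{\mathbb{F}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\qQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A characterization of long irreducible cyclic codes with few weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weights of an irreducible cyclic code are given by the Gauss periods of some order $u$ in a field with $p^m$ elements. The classical few-weight families are semiprimitive, or else $p$ has small index modulo $u$. We prove a converse for every number of weights. If the code has at most $s$ nonzero weights and $\log_pu\le c(\eps)8^{-s}m^{1/2-\eps}$, then it is semiprimitive or its index is at most $\binom{2s-4}{s-2}$. In this range we determine all three-weight irreducible cyclic codes. For prime $u$, and in a smaller range, we prove the same bound for arbitrary unions of cyclotomic classes.
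\end{abstract}

\begin{IEEEkeywords}
irreducible cyclic code, few-weight code, Gauss period, Gauss sum, Stickelberger's theorem
\end{IEEEkeywords}

\section{Introduction}
A linear code is an $s$-weight code if its nonzero codewords have exactly $s$ different weights. When the length is prime to the characteristic, a cyclic code is a direct sum of irreducible cyclic codes, and none of these has more weights than the whole code. The irreducible case is therefore the first obstacle in any description of the cyclic codes with few weights. For projective two-weight codes it is the only one left, by the results of Wolfmann \cite{wolfm} and Feng \cite{feng}.

The following notation is used in the whole paper:
\begin{quote}
{\it $q$ is a power of the prime $p$, $r=q^k=p^m$ and $\D=\frac{r-1}{q-1}$. The element $\ga$ generates $\ef_r^*$, and $\tr$ is the trace from $\ef_r$ to $\ef_q$. For a divisor $u$ of $\D$ we put $H=\langle\ga^u\rangle$, $\xi=\exp(2\pi i/u)$ and $\La=\log_pu$. We write $U=\zZ_u^*$, and $P$ for the subgroup of $U$ generated by $p$. Its order is $f$, a divisor of $m$, and its index is $e=\varphi(u)/f$. Finally, $N_s=\binom{2s-4}{s-2}$ for $s\ge2$.}
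\end{quote}

An irreducible cyclic $[n,k]$ code over $\ef_q$ has the form
\[
C=\{(\tr(x),\tr(x\beta),\dots,\tr(x\beta^{n-1})):x\in\ef_r\},
\]
where $\beta\in\ef_r^*$ has order $n$. We call $u=\gcd(\D,\frac{r-1}{n})$ the {\it order} of $C$ and $e$ its {\it index}. The code is {\it semiprimitive} if $-1\in P$. Since $n\ge\D/u$, codes of small order are long.

Two classical mechanisms produce few weights; see the survey \cite{dy}. First, a semiprimitive code has at most two nonzero weights \cite{bmc}. Second, the number of nonzero weights is at most the number of orbits of $P$ on $\zZ_u$, which is $e+1$ for prime $u$. The case $e=2$ gives the codes of Baumert and Mykkeltveit \cite{bmy}. Other upper bounds can be found in \cite{slns}.

Much less is known in the converse direction. The code has one weight exactly when $u=1$, see \cite{dy}. Schmidt and White \cite{sw} gave a numerical criterion for two weights. They conjectured that, apart from the subfield and semiprimitive codes, there are just eleven examples, and proved this in index two under the generalized Riemann hypothesis. For prime $u$, Aubry and Langevin \cite{al} removed that hypothesis, with at most one possible exception. Feng, Momihara and Xiang \cite{fmx} found numerical conditions and many examples for three weights. We know of no earlier structure theorem for an arbitrary number of weights. Our main result says that a long code with few weights is semiprimitive or has small index.

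\begin{thm}\label{main}
For each $\eps>0$ there is a constant $c=c(\eps)>0$ with the following property. Let $s\ge2$, and let $C$ be an irreducible cyclic code of order $u$ with at most $s$ nonzero weights. If
\begin{equation}\label{range}
\log_pu\le c\,8^{-s}m^{1/2-\eps},
\end{equation}
then either

(1) $C$ is semiprimitive, or

(2) the index of $C$ is at most $\binom{2s-4}{s-2}$.
\end{thm}

\vspace{8pt}
The constant does not depend on $p$, $q$ or $s$. Taking $\eps=1/12$, we see that {\it a code with $u\le p^{m^{1/3}}$ which is not semiprimitive has at least $c'\log\min(e,m)$ weights}, where $c'>0$ is absolute.

Condition \eqref{range} holds for most orders. Fix $p$, $s$ and a small $\eps$. If it fails for a code of prime order $u\le x$, then $u$ divides $p^f-1$ with $f=O((\log x)^{5/2})$, and only $O((\log x)^5)$ primes do so. Some condition is needed. For $q\equiv1\pmod 3$ the code of length $3(q-1)$ has $k=3$ and three weights, while $u=\D/3$ and the index is unbounded.

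For squarefree $u$ the theorem has a converse. If $u$ has $\nu$ prime factors, then $e\ge2^{\nu-2}$, so $P$ has at most $2^\nu e\le4e^2$ orbits on $\zZ_u$. Thus, for non-semiprimitive codes of squarefree order in the range \eqref{range}, the index and the number of weights bound each other.

We have $N_2=1$, $N_3=2$ and $N_4=6$. Index one implies $-1\in P$, so the two-weight codes in this range are semiprimitive, as Schmidt and White predicted. For three weights we obtain the following classification.

\begin{thm}\label{three}
The constant $c(\eps)$ can be chosen so that the following also holds. An irreducible cyclic code satisfying \eqref{range} with $s=3$ is a three-weight code if and only if $u$ is a prime congruent to $3$ modulo $4$ and $p$ generates the nonzero squares modulo $u$.
\end{thm}

\vspace{8pt}
Many two-weight codes are built from unions of cyclotomic classes, again by means of semiprimitive or small index Gauss sums \cite{fx,mwx}. For classes of prime order this restriction is also forced, whichever classes are chosen. We view the cosets $\ga^jH$ as point sets of $\textup{PG}(k-1,q)$.

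\begin{thm}\label{union}
There is an absolute constant $c>0$ with the following property. Let $s\ge2$, and let $u$ be a prime divisor of $\D$ with $\log u\le c\,2^{-s}m^{1/13}$. Suppose that, for some nonempty proper subset $E$ of $\zZ_u$, the set $\bigcup_{j\in E}\ga^jH$ has at most $s$ intersection numbers with hyperplanes. Then $-1\in P$ or $e\le N_s$.
\end{thm}

\vspace{8pt}
In \cite{feng}, two weights force certain Gauss sums to agree up to roots of unity, and Stickelberger's theorem turns this into an equality of digit sums. With more weights there is no such exact relation, and the weights themselves are unknown. We treat the weights as variables. The equations $|G(\chi)|^2=r$ then define a variety with small coefficients, on which the Gauss sums become invertible linear forms. On each component there are at most $N_s$ such forms up to scalars. It follows that the digit sums fall into at most $N_s$ narrow clusters. When the index is larger, this contradicts a lower bound for Dirichlet $L$-functions at $1$.

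\section{Preliminaries}
This section collects the tools for the proofs. Orders $u\le2$ are semiprimitive, so we assume $u\ge3$ from now on.

\subsection{Fourier transforms}
For a function $F$ on $\zZ_u$ put $\widehat F(a)=\sum_jF(j)\xi^{-aj}$ and
\[
R_g(F)=\sum_{j\in\zZ_u}(F(j+g)-F(j))^2 .
\]
Orthogonality gives
\begin{align*}
R_g(F)&=\frac1u\sum_{a\ne0}(2-\xi^{ag}-\xi^{-ag})\widehat F(a)\widehat F(-a),\\
\sum_gR_g(F)\xi^{ag}&=-2\widehat F(a)\widehat F(-a)\qquad(a\ne0).
\end{align*}
So the numbers $R_g(F)$, $g\ne0$, and the numbers $\widehat F(a)\widehat F(-a)$, $a\ne0$, determine each other.

Let $((x))=\{x\}-\frac12$ for $x\notin\zZ$, and $((x))=0$ for $x\in\zZ$. For $b\ne0$ in $\zZ_u$,
\begin{equation}\label{saw}
\sum_{a\in\zZ_u}((a/u))\,\xi^{-ab}=\frac i2\cot\frac{\pi b}u .
\end{equation}

\subsection{Gauss periods, Gauss sums}
Let $\psi$ be the canonical additive character of $\ef_r$. The Gauss periods are $\eta_j=\sum_{x\in\ga^jH}\psi(x)$, $j\in\zZ_u$. They satisfy $\eta_{pj}=\eta_j$, and they are rational integers because $\ef_q^*\subset H$. The codeword of $C$ given by $x\in\ga^jH$ has weight
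\[
\frac{n(q-1)}q\Big(1-\frac{\eta_j}{|H|}\Big);
\]
see \cite{dy}. In the same way, the number of points of $\bigcup_{l\in E}\ga^lH$ on the hyperplane $\tr(\ga^jx)=0$ is a nonconstant affine function of $\sum_{l\in E}\eta_{j+l}$.

For $a\ne0$ in $\zZ_u$, the number $G_a=\sum_j\eta_j\xi^{-aj}$ is the Gauss sum of the character $\ga\mapsto\xi^{-a}$. Since $-1\in H$, we have $G_aG_{-a}=r$.

\subsection{Stickelberger's theorem}
For $a\in\zZ_u$ define the centred digit sum
\[
B(a)=\sum_{j=0}^{m-1}((ap^j/u)).
\]
Then $B(-a)=-B(a)$ and $B(pa)=B(a)$. By Stickelberger's theorem \cite[Chapter 11]{gjs}, there is a valuation $v$ of $\Qb$ with $v(p)=1$ and $v(G_a)=\frac m2+B(a)$ for all $a\neq0$. For $t\in U$, let $v_t$ be the composite of $v$ with an automorphism of $\Qb$ that maps $\xi$ to $\xi^t$. As the periods are rational,
\begin{equation}\label{stick}
v_t(G_a)=\frac m2+B(ta)\qquad(a\ne0).
\end{equation}

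\subsection{Dirichlet $L$-functions}
For every odd Dirichlet character $\rho$ modulo $u$, primitive or not, the partial fraction expansion of the cotangent gives
\begin{equation}\label{cot}
\sum_{b\in U}\rho(b)\cot\frac{\pi b}u=\frac{2u}\pi L(1,\rho).
\end{equation}
The use of $L(1,\rho)\ne0$ to study valuations of Gauss and Jacobi sums is classical, see \cite{kr}. We need a quantitative version. Siegel's theorem and the usual bound for complex characters give $|L(1,\rho)|\gg_\eps u^{-\eps}$ for all $\rho$ other than the principal character $\rho_0$ \cite[Chapter 11]{mv}. A standard mollifier argument removes the dependence on $u$ for most $\rho$.

\begin{lem}\label{lemL}
For each $\eps>0$ there is $c_1>0$ such that, for all $u\ge3$ and $x\ge1$, at most $\varphi(u)/x$ nonprincipal characters modulo $u$ have $|L(1,\rho)|<c_1x^{-\eps}$.
\end{lem}
\begin{IEEEproof}
For $1\le y\le u$ put $M(\rho)=\sum_{n\le y}\mu(n)\rho(n)/n$, so that $|M(\rho)|\le1+\log y$. For $\rho\ne\rho_0$, truncating the series for $L(1,\rho)$ at $u^2$ causes an error $O(1/u)$. Hence
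\[
L(1,\rho)M(\rho)-1=\sum_{y<n\le u^3}\frac{b_n\rho(n)}n+O\Big(\frac{\log u}u\Big),
\]
where $|b_n|$ is at most the number of divisors of $n$, which is $O(n^{1/20})$. We take mean squares over the characters and use orthogonality. The terms with $n\le u$ contribute $O(y^{-1/2})$. For $u<n\le u^3$, the sum of $|b_n|/n$ over each residue class is $O(u^{-4/5})$, so these terms contribute $O(u^{-3/5})$. Therefore
\[
\sum_{\rho\ne\rho_0}|L(1,\rho)M(\rho)-1|^2\le c_0\,\varphi(u)\,y^{-1/2}
\]
with an absolute $c_0\ge1$.

Take $y=(4c_0x)^2$. If $y\le u$, then all but $\varphi(u)/x$ of the characters have $|L(1,\rho)M(\rho)|\ge\frac12$, and so $|L(1,\rho)|\gg_\eps x^{-\eps}$. If $y>u$, then $|L(1,\rho)|\gg_\eps u^{-\eps/2}\gg_\eps x^{-\eps}$ for every $\rho\ne\rho_0$.
\end{IEEEproof}

\subsection{Units on affine varieties}
Let $Z$ be an irreducible complex affine variety with coordinate ring $\cC[Z]$. Rosenlicht's unit theorem \cite{ros} states that the group $\cC[Z]^*/\cC^*$ is finitely generated.

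\begin{lem}\label{lemU}
Let $Z\subset\cC^w$ be irreducible, and let $W\subset\cC[Z]$ be the span of the coordinate functions. Up to scalar multiples, at most $\binom{2w-2}{w-1}$ elements of $W$ have an inverse in $W$.
\end{lem}
\begin{IEEEproof}
Let $d=\dim W\le w$; we may assume $d\ge1$. Consider
\[
\Sigma=\{([\ell],[\ell'])\in\mathbb P(W)\times\mathbb P(W):\ell\ell'\in\cC\}.
\]
The condition is linear in $\ell\otimes\ell'$, so $\Sigma$ is the intersection of the Segre variety with a linear subspace. Since $\cC[Z]$ is a domain, both entries of a point of $\Sigma$ are units. Thus $\Sigma$ is countable by Rosenlicht's theorem, and a countable complex variety is finite. By B\'ezout's inequality \cite[Example 8.3.1]{ful}, $|\Sigma|$ is at most the degree $\binom{2d-2}{d-1}$ of the Segre variety.
\end{IEEEproof}

\section{Proofs of the main results}
The three theorems share one construction. Let $E$ be a nonempty proper subset of $\zZ_u$, where $E=\{0\}$ for Theorems \ref{main} and \ref{three}, and $u$ is prime for Theorem \ref{union}. In both cases
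\[
E_a:=\sum_{l\in E}\xi^{al}\ne0\qquad(a\ne0).
\]
Put $\theta(j)=\sum_{l\in E}\eta_{j+l}$. Then $\widehat\theta(a)=E_aG_a\ne0$ for $a\ne0$, so $\theta$ is not constant. Lowering $s$ weakens the size conditions and strengthens the conclusions of Theorems \ref{main} and \ref{union}. We may therefore assume that $\theta$ takes exactly $s$ values $\theta_1,\dots,\theta_s$, on sets $D_1,\dots,D_s$ that partition $\zZ_u$. Put
\[
w=s-1<u,\qquad K=9w3^w.
\]

For $X\in\cC^w$, let $F_X$ be the function equal to $X_l$ on $D_l$ for $l\le w$, and to $0$ on $D_s$. For $a\neq 0$ define the linear form
\[
\alpha_a(X)=\widehat{F_X}(a)/E_a ,
\]
and let
\[
V=\{X\in\cC^w:\alpha_a(X)\alpha_{-a}(X)=1\text{ for all }a\ne0\}.
\]
By Section II-A, $V$ is also the zero set of the polynomials
\begin{equation}\label{eqs}
R_g(F_X)-R_g(1_E)\in\zZ[X],\qquad g\ne0 .
\end{equation}
The point $x^*$ with $x^*_l=(\theta_l-\theta_s)/\sqrt r$ satisfies
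\begin{equation}\label{xstar}
\alpha_a(x^*)=G_a/\sqrt r ,
\end{equation}
and so lies in $V$. Fix an irreducible component $Z$ of $V$ through $x^*$. The coefficients in \eqref{eqs} are bounded in terms of $u$ alone. The first lemma uses this to find a point of $Z$ whose denominator is small, however large $r$ is. Its proof uses the deformation behind Canny's generalized characteristic polynomial \cite{canny}.\\

\begin{lem}\label{lemP}
For each $t\in U$ there are a point $z\in Z$ and an extension of $v_t$ to $\Qb(z)$ such that $v_t(z_j)\ge-K\La$ for $1\le j\le w$.
\end{lem}
\begin{IEEEproof}
For an integer polynomial $h$, let $\|h\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Each polynomial in \eqref{eqs} has degree at most $2$ and norm at most $5u$.

The variety $Z$ is defined over $\Qb$. Let $z\in Z$ be a generic point over $\Qb$, and let $(z_l)_{l\in I}$ be a transcendence basis of $\Qb(z)$ over $\Qb$. Then $z$ lies on no other component of $V$, and the projection $Z\to\cC^I$ has a finite fibre over $(z_l)_{l\in I}$. So $z$ is an isolated common zero of the polynomials \eqref{eqs} and the polynomials $X_l-z_l$, $l\in I$.

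Form $w$ linear combinations $h_1,\dots,h_w$ of all these polynomials, with complex coefficients that are algebraically independent over $\Qb(z)$. Each $h_l$ cuts down every positive-dimensional component through $z$ of the zero set of $h_1,\dots,h_{l-1}$. Hence $z$ is an isolated zero of $h_1,\dots,h_w$. Let $\mathbf y$ be the list of these coefficients and of the $z_l$, $l\in I$. Its entries are algebraically independent, so we may regard $h_l$ as an element of the polynomial ring $\zZ[\mathbf y,X]$. We have $\|h_l\|\le5u(u-1)+2w\le u^4$.

Now consider the system
\begin{equation}\label{deform}
X_l^3=T\,h_l(X),\qquad 1\le l\le w .
\end{equation}
An isolated zero of a polynomial map $\cC^w\to\cC^w$ persists under small perturbations. So for large $|T|$ the system has a solution $z(T)$, with $z(T)\to z$ as $T\to\infty$.

Call a monomial in $X$ reduced if all its exponents are at most $2$. There are $3^w$ of them. Fix $j$, multiply a reduced monomial by $X_j$, and repeatedly replace a cube $X_l^3$ by $Th_l$ in each term that is not reduced. Each round lowers the degree in $X$ of the terms concerned, so at most $2w$ rounds are needed. The result is a $\zZ[\mathbf y,T]$-linear combination of reduced monomials, of norm at most $u^{8w}$. Take these combinations as the rows of a square matrix $A(T)$, and put
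\[
\Phi(T,Y)=\det(Y-A(T))\in\zZ[\mathbf y,T,Y].
\]
Then $\Phi\ne0$ and $\|\Phi\|\le(1+u^{8w})^{3^w}\le u^K$.

The values of the reduced monomials at a solution of \eqref{deform} form a nonzero eigenvector of $A(T)$, with eigenvalue the $j$-th coordinate. Hence $\Phi(T,z_j(T))=0$. Let $\Phi_0\in\zZ[\mathbf y,Y]$ be the leading coefficient of $\Phi$ with respect to $T$. Dividing by the top power of $T$ and letting $T\to\infty$, we get $\Phi_0(z_j)=0$.

Extend $v_t$ to $\Qb(\mathbf y)$ by giving each polynomial the least valuation of its coefficients, and then extend it to $\Qb(\mathbf y,z)$. Let $b\in\zZ[\mathbf y]$ be the leading coefficient of $\Phi_0$ with respect to $Y$. Then $bz_j$ is integral over $\zZ[\mathbf y]$, so $v_t(bz_j)\ge0$. Since $0<\|b\|\le u^K$, we have $v_t(b)\le K\La$, and the lemma follows.
\end{IEEEproof}

\vspace{8pt}
For nonzero $a,a'\in\zZ_u$, write $a\sim a'$ if $\alpha_a/\alpha_{a'}$ is constant on $Z$.

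\begin{lem}\label{lemC}
The relation $\sim$ has at most $N_s$ classes, and they are permuted by $a\mapsto-a$. If $a\sim a'$, then for every $t\in U$,
\[
|B(ta)-B(ta')|\le2K\La+v_t(E_aE_{-a}E_{a'}E_{-a'}).
\]
\end{lem}
\begin{IEEEproof}
We have $\alpha_a\alpha_{-a}=1$ on $Z$. The first statement follows from this and Lemma \ref{lemU}.

Take $z$ as in Lemma \ref{lemP}. The form $E_a\alpha_a$ has coefficients in $\zZ[\xi]$, so $v_t(\alpha_a(z))\ge-K\La-v_t(E_a)$. The same holds for $-a$, and $\alpha_{-a}(z)=\alpha_a(z)^{-1}$. Therefore
\[
|v_t(\alpha_a(z))|\le K\La+v_t(E_aE_{-a}).
\]
If $a\sim a'$, then \eqref{xstar} gives $G_a/G_{a'}=\alpha_a(z)/\alpha_{a'}(z)$. Now apply \eqref{stick}.
\end{IEEEproof}

\vspace{8pt}
Assume from here on that $-1\notin P$. Let $\mathcal Y$ be the set of odd characters of $U$ that are trivial on $P$, so that $|\mathcal Y|=e/2$. Give $\cC^U$ the inner product in which the characters are orthonormal. For $a\in\zZ_u$, let $B_a\in\cC^U$ be the function $t\mapsto B(ta)$. It is odd and $P$-invariant, so
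\[
B_a=\sum_{\rho\in\mathcal Y}b_\rho(a)\rho,\qquad b_\rho(a)=\frac1{\varphi(u)}\sum_{t\in U}B(ta)\overline{\rho(t)} .
\]
We have $b_\rho(ta)=\rho(t)b_\rho(a)$ for $t\in U$. In particular, the functions $b_\rho$ on $\zZ_u$ are mutually orthogonal. Put
\[
\lambda_\rho=\frac1u\sum_{a\in\zZ_u}|b_\rho(a)|^2 .
\]

\begin{lem}\label{lemE}
For each $\eps>0$ there is $c_2>0$, depending only on $\eps$, such that for every $x\ge1$ all but at most $\varphi(u)/x$ characters $\rho\in\mathcal Y$ satisfy
\[
\lambda_\rho\ge c_2\,\frac{m^2x^{-2\eps}}{\varphi(u)} .
\]
\end{lem}
\begin{IEEEproof}
Since $\rho(p)=1$, equations \eqref{saw} and \eqref{cot} give
\[
\widehat{b_\rho}(1)=\frac1{\varphi(u)}\sum_{t\in U}\rho(t)\widehat B(t)=\frac{i\,m\,u}{\pi\varphi(u)}L(1,\rho).
\]
Moreover $|\widehat{b_\rho}(t)|=|\widehat{b_\rho}(1)|$ for all $t\in U$. By Parseval's identity,
\[
\lambda_\rho\ge\frac{\varphi(u)}{u^2}|\widehat{b_\rho}(1)|^2=\frac{m^2|L(1,\rho)|^2}{\pi^2\varphi(u)} .
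\]
It remains to apply Lemma \ref{lemL}.
\end{IEEEproof}

\vspace{8pt}
\noindent{\bf Proof of Theorem \ref{main}:} We may assume $\eps\le1/10$. Write $N=N_s$, and suppose that $-1\notin P$ and $e>N$. Here all $E_a$ equal $1$, so Lemma \ref{lemC} reads
\begin{equation}\label{close}
|B(ta)-B(ta')|\le2K\La\qquad(a\sim a',\ t\in U).
\end{equation}
If the class of $a$ is fixed by negation, then $a\sim-a$, and $B_a$ is within $K\La$ of the zero function. The other classes come in opposite pairs. Choose one element $a'$ for each pair, and let $S\subset\cC^U$ be the span of these $B_{a'}$. Then $\dim S\le N/2$, and every $B_a$ is within distance $2K\La$ of $S$.

Let $\Pi$ be the orthogonal projection onto $S^\perp$. Because the $b_\rho$ are orthogonal,
\begin{equation}\label{proj}
(2K\La)^2\ge\frac1u\sum_{a\in\zZ_u}\|\Pi B_a\|^2=\sum_{\rho\in\mathcal Y}\lambda_\rho\|\Pi\rho\|^2 .
\end{equation}
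Take $x=4(N+1)f$, and let $\mathcal Y'$ be the set of $\rho\in\mathcal Y$ that satisfy the bound of Lemma \ref{lemE}. The squared lengths of the projections of all the characters onto $S$ add up to $\dim S$. Also $e-N\ge e/(N+1)$, since $e\ge N+1$. Hence
\begin{align*}
\sum_{\rho\in\mathcal Y'}\|\Pi\rho\|^2&\ge|\mathcal Y'|-\dim S\ge\frac{e-N}2-\frac e{4(N+1)}\\
&\ge\frac e{4(N+1)}=\frac{\varphi(u)}x .
\end{align*}
Now \eqref{proj} gives $(2K\La)^2\ge c_2m^2x^{-1-2\eps}$. Since $x\le4^sm$ and $2K\le6s3^s$,
\[
\La\ge\frac{\sqrt{c_2}\;m^{1/2-\eps}}{6s\,(3\cdot2^{1+2\eps})^s}\ge\frac{\sqrt{c_2}\;m^{1/2-\eps}}{6s\,7^s} .
\]
As $s(7/8)^s$ is bounded, this contradicts \eqref{range} when $c(\eps)$ is small enough. \hfill$\Box$

\vspace{8pt}
\noindent{\bf Proof of Theorem \ref{three}:} Suppose that $u\equiv3\pmod4$ is prime and $P$ is the group of squares. Then $P$ has three orbits on $\zZ_u$, so there are at most three weights. Since $-1\notin P$ and $e=2>N_2$, Theorem \ref{main} shows that there are more than two.

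Conversely, let $C$ have exactly three nonzero weights. It is not semiprimitive, so $e=2$ by Theorem \ref{main}. Thus $\mathcal Y$ consists of one real character $\rho$, with kernel $P$, and
\[
B(ta)=\rho(t)B(a)\qquad(t\in U,\ a\in\zZ_u).
\]
Let $M=|B(a_0)|$ be the maximum of $|B|$. Lemma \ref{lemE} with $x=4f>\varphi(u)$ gives $M^2\ge\lambda_\rho\gg_\eps m^{1-2\eps}$. So $M>4K\La$ if $c(\eps)$ is small. By \eqref{close}, $a_0$ and $-a_0$ are not equivalent. As $N_3=2$, every nonzero $a$ is equivalent to one of them, and therefore
\begin{equation}\label{flat}
M/2<|B(a)|\le M\qquad(a\ne0).
\end{equation}

Let $\ell$ be a prime divisor of $u$. Since $B(u/\ell)\ne0$, we have $\rho(t)=1$ whenever $t\equiv1\pmod\ell$. So $\rho$ has conductor $\ell$. It follows that $u$ is a power of $\ell$, that $\rho$ is the Legendre symbol, and that $\ell\equiv3\pmod4$.

Suppose that $\ell^2\mid u$, and put $a=u/\ell^2$. The identity $\sum_{j=0}^{\ell-1}((y+j/\ell))=((\ell y))$ gives
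\[
B(\ell a)=\sum_{j=0}^{\ell-1}B((1+j\ell)a)=\ell B(a),
\]
contrary to \eqref{flat}. Hence $u=\ell$, and $P=\ker\rho$ is the group of squares. \hfill$\Box$

\vspace{8pt}
\noindent{\bf Proof of Theorem \ref{union}:} Suppose that $-1\notin P$ and $e>N_s$. Then there are equivalent elements $a,a'\in U$ with $t_0:=a'/a\notin P$. Put $\delta(y)=B(t_0y)-B(y)$ for $y\in\zZ_u$, and let $\|\cdot\|_j$ denote the $L^j$ norm for the uniform probability measure on $\zZ_u$.

The norm of $E_a$ to $\qQ$ is a nonzero integer of absolute value at most $u^{\varphi(u)}$. So the mean of $v_t(E_a)$ over $t\in U$ is at most $\La$. Averaging Lemma \ref{lemC} over $t$ gives
\begin{equation}\label{n1}
\|\delta\|_1\le(2K+4)\La\ll K\log u .
\end{equation}

Next, $\|\delta\|_2^2=\sum_{\rho\in\mathcal Y}|\rho(t_0)-1|^2\lambda_\rho$. The sum of $\rho(t_0)$ over $\mathcal Y$ is $0$ or $-e/2$, so $\sum_{\rho\in\mathcal Y}|\rho(t_0)-1|^2\ge e$. Apply Lemma \ref{lemE} with $x=8f$. The exceptional characters contribute at most $e/2$ to the last sum, whence
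\begin{equation}\label{n2}
\|\delta\|_2\gg_\eps mf^{-1/2-\eps}.
\end{equation}

Finally, put $\sigma(y)=\sum_{h\in P}\xi^{hy}$ for $y\ne0$, and $\sigma(0)=0$. We claim that $\|\sigma\|_4^4\ll f^{5/2}$. The left side is at most the number of solutions of $h_1+h_2=h_3+h_4$ in $P$. For prime $u$ and $f<u^{2/3}$, this number is $O(f^{5/2})$ by a theorem of Heath-Brown and Konyagin \cite{hbk}. For $f\ge u^{2/3}$, the claim follows from $|\sigma(y)|\le\sqrt u$ and $\|\sigma\|_2^2\le f$. By \eqref{saw},
\[
B(y)=\frac{i\,m}{2fu}\sum_{b\ne0}\cot\Big(\frac{\pi b}u\Big)\sigma(by),
\]
and $\sum_{b\ne0}|\cot(\pi b/u)|\ll u\log u$. Thus
\begin{equation}\label{n4}
\|\delta\|_4\le2\|B\|_4\ll mf^{-3/8}\log u .
\end{equation}

H\"older's inequality gives $\|\delta\|_2^3\le\|\delta\|_1\|\delta\|_4^2$. Inserting \eqref{n1}, \eqref{n2} and \eqref{n4}, and using $f\le m$, we get
\[
K(\log u)^3\gg_\eps mf^{-3/4-3\eps}\ge m^{1/4-3\eps}.
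\]
Take $\eps=1/156$. Since $K\ll8^s$, we find $\log u\gg2^{-s}m^{1/13}$. This contradicts the hypothesis when $c$ is small. \hfill$\Box$

\section{Conclusion}
We have shown that a long irreducible cyclic code with a given number of weights is semiprimitive or has bounded index, and we have classified the long three-weight codes. Theorem \ref{main} applies to each irreducible constituent satisfying \eqref{range} of an arbitrary few-weight cyclic code. It can also be read as a lower bound for the number of distinct eigenvalues of an integral generalized Paley graph, see \cite{pv}.

Three limitations remain. The constants are ineffective, because Lemma \ref{lemL} uses Siegel's theorem. The bound $N_s$ is attained for $s=3$, but we do not know whether it can be lowered to $s-1$ in general. Finally, our argument says nothing when $\log_pu$ exceeds $\sqrt m$, since the clusters of Lemma \ref{lemC} may then be wider than the typical size of $B$. In particular, we do not settle the Schmidt--White conjecture. It would be interesting to know whether \eqref{range} can be replaced by $u\le r^{c(s)}$.

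\end{document}
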